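\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Neu}{\mathrm{N}}
\newcommand{\Dir}{\mathrm{D}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the tunneling formula for complex double wells in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averseng, Frantz, H\'erau and Raymond determined the semiclassical splitting of the
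two smallest eigenvalues of $-h^2\partial_x^2+e^{i\alpha}V$, where $|\alpha|<\pi$ and
$V\geq0$ is a symmetric, non-degenerate double well. We give a short, self-contained
proof of their theorem, and correct a misprint in its prefactor. A compactness argument
yields one even and one odd eigenfunction. Their values at the center of the barrier are
found by integrating the equation twice, and Green's formula then gives the splitting.
The proof needs no auxiliary one-well problem, no Agmon estimate, no interaction matrix,
and only the first term of the WKB expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

For a Schr\"odinger operator with a symmetric double-well potential, tunneling splits the
lowest energy level into two exponentially close eigenvalues. The size of the splitting
has been known since the works of Harrell \cite{Ha78,Ha80}, Simon \cite{Si84}, and Helffer
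and Sj\"ostrand \cite{HS84}. Recently, Averseng, Frantz, H\'erau and Raymond \cite{AFHR}
extended the one-dimensional result to the non-selfadjoint operator
\[
\mathscr{L}(h):=-h^2\frac{d^2}{dx^2}+e^{i\alpha}V,\qquad \alpha\in(-\pi,\pi).
\]
The purpose of this note is to give an elementary proof of their theorem.

We take as domain of $\mathscr{L}(h)$ the set of $u\in H^1(\R)$ such that $\sqrt{V}u$ and
$\mathscr{L}(h)u$ belong to $L^2(\R)$. This is $H^2(\R)$, as in \cite{AFHR}, when $V$ is
bounded.\footnote{The same is true whenever the operator makes sense on $H^2$, that is,
when $VH^2\subset L^2$. Indeed, the closed graph theorem then gives
$\sup_n\|V\|_{L^2(n,n+1)}<\infty$, so that $VH^1\subset L^2$.}

\begin{theorem}\label{thm:main}
Fix $\alpha\in(-\pi,\pi)$ and an even function $V\in C^\infty(\R,\R_+)$ with
$\liminf_{|x|\to\infty}V(x)>0$. Assume that the only zeros of $V$ are $x_\ell<0$ and
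$x_r=-x_\ell$, and that $a:=\sqrt{V''(x_\ell)/2}>0$.

Then, for $h>0$ small enough, the spectrum of $\mathscr{L}(h)$ in the disk
$\{|\mu|\leq 2ah\}$ consists of two distinct, algebraically simple eigenvalues $\mu_1(h)$
and $\mu_2(h)$, whose eigenfunctions are respectively even and odd. As $h\to0$, one has
$\mu_j(h)=e^{i\alpha/2}ah+\mathscr{O}(h^2)$ and
\begin{equation}\label{eq:gap}
\mu_2(h)-\mu_1(h)=\big(\mathsf{A}+o(1)\big)h^{1/2}e^{-S(\alpha)/h},\qquad
S(\alpha):=e^{i\alpha/2}\int_{x_\ell}^{x_r}\sqrt{V(x)}\,dx,
\end{equation}
where
\begin{equation}\label{eq:A}
\mathsf{A}:=4e^{3i\alpha/4}\sqrt{\frac{V(0)}{\pi}}\left(\frac{V''(x_\ell)}{2}\right)^{1/4}
\exp\left(-\int_{x_\ell}^0\frac{(\sqrt{V})'(s)-a}{\sqrt{V(s)}}\,ds\right).
\end{equation}
In particular, for small $h$, these are the two eigenvalues of smallest modulus, and every
other point $\mu$ of the spectrum satisfies $|\mu-\mu_1(h)|\geq ah/2$.
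\end{theorem}

\begin{remark}[Comparison with \cite{AFHR}]\
\begin{enumerate}[\rm (i)]
\item Theorem \ref{thm:main} contains all the assertions of \cite[Theorem 1.1]{AFHR},
with one correction. In the arXiv version of that paper, the integral in \eqref{eq:A}
carries the coefficient $-2$ instead of $-1$. This is a misprint: the computation in
\cite[\S5.3]{AFHR} produces the square of an amplitude denoted there by $a_0$, and
$a_0^2$ is exactly the exponential in \eqref{eq:A}.
\item As a check, take $\alpha=0$ and $V=(1-x^2)^2$. The integral in \eqref{eq:A} equals
$-2\log2$, so that $\mathsf{A}=16\sqrt{2/\pi}$. This is the classical value for the quartic
double well, see \cite[\S V]{Ga00}. The coefficient $-2$ would give four times this value.
\item On the way to their theorem, the authors of \cite{AFHR} also obtain WKB
approximations to all orders and upper bounds for the splitting of the excited pairs. Our
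argument does not go through these results, and we do not reprove them. We also keep
$\alpha$ constant, as in the statement of their theorem.
\end{enumerate}
\end{remark}

\subsection{Context and earlier work}

The proof in \cite{AFHR} is, to our knowledge, the only earlier one in this generality.
It adapts the strategy of \cite{HS84}. One well is sealed, the resolvent of the resulting
operator is compared with that of the complex harmonic oscillator, and its eigenfunctions
are approximated by WKB series with the help of sharp Agmon weights. The two wells are
then coupled through Riesz projectors and a $2\times2$ matrix. For real potentials, a
simpler choice of Agmon weights was recently proposed in \cite{GMR}. For
$\mathcal{PT}$-symmetric perturbations of analytic double wells, the complex WKB method is
used in \cite{MBRS}.

We return instead to older, one-dimensional ideas. Expressing the splitting as a Wronskian
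at the center of the barrier is the method of Herring \cite{He62} and of Landau and
Lifshitz \cite[\S50, Problem 3]{LL}; see also \cite{Ga00}. Rigorous estimates of the
splitting by ODE methods go back, in the selfadjoint case, to Harrell \cite{Ha78,Ha80}.
Controlling a WKB approximation through an integral equation is a classical device, see
\cite[Chapter 6]{Ol74}. As in \cite{AFHR}, eigenfunctions must be paired without complex
conjugation.

The harmonic approximation of Section \ref{sec:half} is also of a familiar kind. We refer
to \cite{Si83} for real potentials and to \cite{ABM,Ma26} for complex ones. The use of norm
convergence of resolvents on varying domains is in the spirit of \cite{BST,SS}, and the
spectrum of the limit operator is well known \cite{Da99}. We include the short proofs.

What this note adds is the observation that these tools suffice for every $|\alpha|<\pi$.
The eigenfunctions need only be known up to $o(1)$ in the well, because an integral
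equation carries this information across the barrier with a relative error $o(1)$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

By parity, it is enough to study a Neumann and a Dirichlet problem on $(-\infty,0)$, where
there is only one well.
\begin{itemize}
\item[---] In Section \ref{sec:half}, we show by compactness that each problem has a single
eigenvalue in the relevant disk, with an eigenfunction close to a complex Gaussian.
\item[---] In Section \ref{sec:barrier}, we divide this eigenfunction by the one-term WKB
function. The quotient solves an equation that can be integrated twice, which gives the
boundary values of the eigenfunction at $0$.
\item[---] In Section \ref{sec:gap}, we insert these values in Green's formula.
\end{itemize}
Apart from basic functional analysis, we use only the stability of isolated eigenvalues
under small bounded perturbations, recalled in \S\ref{sec:proofhalf}.

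\subsection{Notation}

We write $\R_-=(-\infty,0)$ and denote $L^2$ norms by $\|\cdot\|$. The constants $c,C>0$
may change from line to line and do not depend on $h$. All asymptotics refer to $h\to0$,
and $X\sim Y$ means $X/Y\to1$. We set
\[
\hbar:=e^{-i\alpha/2}h,\qquad P:=-\hbar\frac{d^2}{dx^2}+\frac{V}{\hbar},
\qquad\text{so that}\qquad \mathscr{L}(h)=e^{i\alpha/2}h\,P.
\]
Note that $\Re(1/\hbar)=\cos(\alpha/2)/h>0$. Finally, we let
\begin{equation}\label{eq:G}
G(y):=\exp\big(-e^{i\alpha/2}ay^2/2\big),\qquad\text{for which}\qquad
\int_\R G^2=e^{-i\alpha/4}\sqrt{\pi/a}\neq0.
\end{equation}

\section{Spectrum of the half-line operators}\label{sec:half}

Consider the functions $u\in H^1(\R_-)$ such that $\sqrt{V}u$ and $Pu$ belong to
$L^2(\R_-)$. Let $P_\Neu$ and $P_\Dir$ be the restrictions of $P$ to those which satisfy
$u'(0)=0$ and $u(0)=0$, respectively. The decomposition into even and odd functions gives
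a unitary equivalence
\begin{equation}\label{eq:parity}
\mathscr{L}(h)\simeq e^{i\alpha/2}h\,(P_\Neu\oplus P_\Dir).
\end{equation}
If each of $u$ and $v$ belongs to one of these two domains, Green's formula reads
\begin{equation}\label{eq:green}
\int_{\R_-}(u\,Pv-v\,Pu)=\hbar\,(u'v-uv')(0).
\end{equation}
There is no term at $-\infty$, since $u'v-uv'$ and its derivative are integrable.

The goal of this section is the following result.

\begin{proposition}\label{prop:half}
Let $\bullet\in\{\Neu,\Dir\}$. For $h$ small enough, the spectrum of $P_\bullet$ in
$\{|z|\leq2a\}$ consists of one algebraically simple eigenvalue $\lambda_\bullet$, and
$\lambda_\bullet\to a$. It has an eigenfunction $u_\bullet$ which, extended by zero to $\R$,
satisfies
\begin{equation}\label{eq:gauss}
u_\bullet(x_\ell)=1\qquad\text{and}\qquad
u_\bullet(x_\ell+\sqrt{h}\,\cdot\,)\to G\quad\text{in }L^2(\R).
\end{equation}
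\end{proposition}

\subsection{Convergence to the complex harmonic oscillator}

Fix $\bullet$. The substitution $x=x_\ell+\sqrt{h}\,y$ turns $P_\bullet$ into
\[
Q_h:=-e^{-i\alpha/2}\frac{d^2}{dy^2}+e^{i\alpha/2}V_h
\quad\text{on }I_h:=(-\infty,x_r/\sqrt{h}),\qquad
V_h(y):=\frac{V(x_\ell+\sqrt{h}\,y)}{h},
\]
with the same boundary condition. We include the value $h=0$ by setting $I_0:=\R$ and
$V_0(y):=a^2y^2$. The domain of $Q_0$ is the set of $U\in H^1(\R)$ with
$yU,\,Q_0U\in L^2(\R)$. By the assumptions on $V$, we have $V_h\to V_0$ locally uniformly,
and
\begin{equation}\label{eq:lower}
V_h(y)\geq c\min(y^2,1/h)\qquad\text{on }I_h,
\end{equation}
where $1/0=\infty$. Moreover, $Q_h+a$ is associated with a coercive form:
\begin{equation}\label{eq:energy}
\Re\langle(Q_h+a)U,U\rangle
=\cos(\alpha/2)\int_{I_h}\big(|U'|^2+V_h|U|^2\big)+a\|U\|^2.
\end{equation}
It is therefore invertible, by the Lax--Milgram theorem. We denote its inverse by $R_h$
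and regard it as an operator on $L^2(\R)$, equal to zero on $L^2(\R\setminus I_h)$.

\begin{lemma}[Convergence of the resolvents]\label{lem:compact}
Let $h_n\geq0$ tend to $0$ and let $F_n\to F$ weakly in $L^2(\R)$. Then
$R_{h_n}F_n\to R_0F$ in $L^2(\R)$ and locally uniformly. Consequently, $R_0$ is compact
and $\|R_h-R_0\|\to0$.
\end{lemma}

\begin{proof}
Put $U_n:=R_{h_n}F_n$. By \eqref{eq:energy} and \eqref{eq:lower}, for every $T>0$,
\[
\int_{I_{h_n}}\big(|U_n'|^2+V_{h_n}|U_n|^2+|U_n|^2\big)\leq C,\qquad
\int_{|y|>T}|U_n|^2\leq C\,(T^{-2}+h_n).
\]
By the first bound and the Arzel\`a--Ascoli theorem, every subsequence has a further
subsequence which converges locally uniformly to some $U$. By the second bound, it also
converges in $L^2(\R)$. Passing to the limit, we find that $U',\,yU\in L^2(\R)$ and that
$(Q_0+a)U=F$ in the sense of distributions. Hence $U=R_0F$, and the whole sequence
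converges.

The case $h_n\equiv0$ shows that $R_0$ is compact. If $\|R_h-R_0\|$ did not tend to $0$,
there would be $h_n\to0$ and a weakly convergent sequence of unit vectors $F_n$ with
$\|R_{h_n}F_n-R_0F_n\|\geq c$. This is impossible, since both terms have the same limit.
\end{proof}

\begin{lemma}[Spectrum of the limit]\label{lem:osc}
The non-zero spectrum of $R_0$ consists of the algebraically simple eigenvalues
$1/(2na)$, $n\geq1$. The first one has eigenfunction $G$.
\end{lemma}

\begin{proof}
For a polynomial $p$, we have $(Q_0+a)(pG)=(-e^{-i\alpha/2}p''+2ayp'+2ap)\,G$. This action
is triangular in the basis $(y^{n-1}G)_{n\geq1}$, with distinct diagonal entries $2na$.
Hence there are polynomials $p_n$ of degree $n-1$, with $p_1=1$, such that
$R_0(p_nG)=p_nG/(2na)$.

The functions $p_nG$ span a dense subspace of $L^2(\R)$. Indeed, if $F$ is orthogonal to
all of them, then the Fourier transform of $\overline{F}G$ is entire and vanishes to
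infinite order at $0$, so that $F=0$.

Since $R_0$ is compact, any $\zeta\in\spec(R_0)\setminus\{0\}$ is isolated. Its Riesz
projector is non-zero, fixes $p_nG$ if $\zeta=1/(2na)$, and annihilates $p_nG$ otherwise.
By density, $\zeta=1/(2na)$ for some $n$, and the range of the projector is $\C\,p_nG$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:half}}\label{sec:proofhalf}

We use the following standard facts about bounded operators $R_h$ converging in norm to
$R_0$, see \cite[Chapter IV, \S\S3.1 and 3.4]{Ka}. Every neighborhood of $\spec(R_0)$
contains $\spec(R_h)$ for small $h$. The Riesz projectors of $R_h$ associated with a fixed
circle disjoint from $\spec(R_0)$ converge in norm to that of $R_0$, and have the same rank
as their limit for small $h$.

By Lemmas \ref{lem:compact} and \ref{lem:osc}, it follows that, for small $h$, the spectrum
of $R_h$ in $\{|\zeta|\geq1/(3a)\}$ consists of one algebraically simple eigenvalue
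$\zeta_h\to1/(2a)$, whose Riesz projector $\Pi_h$ satisfies $\Pi_hG\to G$ in $L^2(\R)$. The
map $z\mapsto(z+a)^{-1}$ sends $\spec(Q_h)$ onto $\spec(R_h)\setminus\{0\}$ and preserves
algebraic multiplicities. As $|z|\leq2a$ implies $|z+a|\leq3a$, this proves the first
assertion, with $\lambda_\bullet=\zeta_h^{-1}-a$.

The eigenfunction $U_h:=\Pi_hG$ satisfies $U_h=\zeta_h^{-1}R_hU_h$. By Lemma
\ref{lem:compact}, it converges to $G$ locally uniformly, so $U_h(0)\to1$. We obtain
\eqref{eq:gauss} by setting $u_\bullet(x_\ell+\sqrt{h}\,y):=U_h(y)/U_h(0)$. \qed

\section{The eigenfunctions across the barrier}\label{sec:barrier}

On $(-\infty,0]$, we can write $V=(x-x_\ell)^2W$ with $W$ smooth and positive. Thus
$f:=\sgn(x-x_\ell)\sqrt{V}$ is smooth there, and its only zero is $x_\ell$, with
$f'(x_\ell)=a$. We may then define smooth functions on $(-\infty,0]$ by
\[
\varphi(x):=\int_{x_\ell}^xf,\qquad
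b(x):=\exp\left(-\int_{x_\ell}^x\frac{f'-a}{2f}\right),\qquad
g:=b\,e^{-\varphi/\hbar}.
\]
The function $g$ is the one-term WKB Ansatz. It never vanishes, and $g(x_\ell)=1$. Since
$\varphi'^2=V$ and $2fb'+f'b=ab$, we have
\begin{equation}\label{eq:wkb}
Pg=\Big(a-\hbar\frac{b''}{b}\Big)g.
\end{equation}
The main result of this section expresses the boundary values of $u_\Neu$ and $u_\Dir$ in
terms of $g$.

\begin{proposition}\label{prop:boundary}
As $h\to0$,
\[
u_\Neu(0)\sim2g(0)\qquad\text{and}\qquad\hbar\,u_\Dir'(0)\sim-2\sqrt{V(0)}\,g(0).
\]
\end{proposition}

\subsection{Two preliminary estimates}

\begin{lemma}[Refined location of the eigenvalues]\label{lem:eig}
For $\bullet\in\{\Neu,\Dir\}$, we have $\lambda_\bullet=a+\mathscr{O}(h)$.
\end{lemma}

\begin{proof}
Let $v:=\chi g$, where $\chi\in C_c^\infty(\R_-)$ equals $1$ near $x_\ell$. On the support of
$\chi$ we have $|g|\leq Ce^{-c(x-x_\ell)^2/h}$. By dominated convergence,
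$v(x_\ell+\sqrt{h}\,\cdot\,)\to G$ in $L^2(\R)$. Together with \eqref{eq:gauss}, this shows
that $\|u_\bullet\|$ and $\|v\|$ are $\mathscr{O}(h^{1/4})$, and that
$\int u_\bullet v\sim h^{1/2}\int G^2$. Next, \eqref{eq:wkb} gives
$\|(P-a)v\|=\mathscr{O}(h^{5/4})$, the terms containing $\chi'$ or $\chi''$ being
exponentially small. By \eqref{eq:green},
\[
(\lambda_\bullet-a)\int_{\R_-}u_\bullet v=\int_{\R_-}u_\bullet\,(P-a)v=\mathscr{O}(h^{3/2}),
\]
and the claim follows because $\int G^2\neq0$.
\end{proof}

\begin{lemma}[Kernel estimates]\label{lem:kernel}
For $x_\ell\leq x\leq t\leq0$, let $K(x,t):=g(t)^2/g(x)^2$. Then
\[
\int_{x_\ell}^0\!\int_x^0|K(x,t)|\,dt\,dx\to0,\qquad
\int_{x_\ell}^0|K(x,0)|\,dx\leq Ch,\qquad
\int_{x_\ell}^0K(x,0)\,dx\sim\frac{\hbar}{2f(0)}.
\]
\end{lemma}

\begin{proof}
We have $|K(x,t)|\leq Ce^{-c(\varphi(t)-\varphi(x))/h}$, and $\varphi$ is strictly increasing
on $[x_\ell,0]$. The first claim follows by dominated convergence. Since also
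$\varphi'(0)=f(0)>0$, we have $\varphi(0)-\varphi(x)\geq c|x|$ on $[x_\ell,0]$. Hence
$|K(hs,0)|\leq Ce^{-c|s|}$ for $x_\ell/h\leq s\leq0$, while
$K(hs,0)\to\exp(2e^{i\alpha/2}f(0)s)$ for fixed $s$. The other two claims follow from the
substitution $x=hs$ and dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boundary}}

Fix $\bullet\in\{\Neu,\Dir\}$ and write $u_\bullet=gw$ on $[x_\ell,0]$, so that $w(x_\ell)=1$.
By \eqref{eq:wkb} and the equation $Pu_\bullet=\lambda_\bullet u_\bullet$,
\[
(g^2w')'=gu_\bullet''-u_\bullet g''=r\,g^2w,\qquad\text{where}\quad
r:=\frac{a-\lambda_\bullet}{\hbar}-\frac{b''}{b}.
\]
By Lemma \ref{lem:eig}, $|r|\leq C$ on $[x_\ell,0]$. Integrating from $x$ to $0$ gives
\begin{equation}\label{eq:integral}
w'(x)=w'(0)\,K(x,0)-\int_x^0K(x,t)\,r(t)\,w(t)\,dt.
\end{equation}
Put $\tau:=\hbar w'(0)/f(0)$ and $M:=\max_{[x_\ell,0]}|w|$. We integrate \eqref{eq:integral}
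once more, now starting from $x_\ell$, and apply Lemma \ref{lem:kernel}. This yields
\[
M\leq1+C|\tau|+o(1)M\qquad\text{and}\qquad w(0)=1+\big(\tfrac12+o(1)\big)\tau+o(1)M.
\]
The first relation shows that $M\leq C(1+|\tau|)$ for small $h$, and the second becomes
\begin{equation}\label{eq:connection}
w(0)=1+\frac{\tau}{2}+o(1)\,(1+|\tau|).
\end{equation}
It remains to use the boundary condition.

If $\bullet=\Dir$, then $w(0)=0$, and \eqref{eq:connection} forces $\tau\to-2$. Therefore
\[
\hbar\,u_\Dir'(0)=\hbar\,w'(0)g(0)=\tau f(0)g(0)\sim-2\sqrt{V(0)}\,g(0).
\]

If $\bullet=\Neu$, then $w'(0)=-w(0)g'(0)/g(0)=\big(f(0)/\hbar+\mathscr{O}(1)\big)w(0)$, that
is, $\tau=(1+\mathscr{O}(h))\,w(0)$. Now \eqref{eq:connection} forces $\tau\to2$ and
$w(0)\to2$. Therefore $u_\Neu(0)\sim2g(0)$. \qed

\section{The spectral gap and end of the proof of Theorem \ref{thm:main}}\label{sec:gap}

Green's formula \eqref{eq:green} and Proposition \ref{prop:boundary} give
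\[
(\lambda_\Dir-\lambda_\Neu)\int_{\R_-}u_\Neu u_\Dir=-\hbar\,u_\Neu(0)\,u_\Dir'(0)
\sim4\sqrt{V(0)}\,g(0)^2.
\]
By \eqref{eq:gauss} and \eqref{eq:G}, the integral on the left is equivalent to
$e^{-i\alpha/4}\sqrt{\pi h/a}$. Since $V$ is even, $g(0)^2=b(0)^2e^{-S(\alpha)/h}$. Setting
$\mu_1(h):=e^{i\alpha/2}h\lambda_\Neu$ and $\mu_2(h):=e^{i\alpha/2}h\lambda_\Dir$, we obtain
\[
\mu_2(h)-\mu_1(h)\sim4e^{3i\alpha/4}\sqrt{\frac{V(0)}{\pi}}\;a^{1/2}\,b(0)^2\,
h^{1/2}e^{-S(\alpha)/h}.
\]
This is \eqref{eq:gap}, because $b(0)^2$ is the exponential in \eqref{eq:A}.

As $\mathsf{A}\neq0$, we have $\mu_1(h)\neq\mu_2(h)$ for small $h$. By \eqref{eq:parity} and
Proposition \ref{prop:half}, these two numbers are then algebraically simple eigenvalues
of $\mathscr{L}(h)$, with an even and an odd eigenfunction, and they make up its whole
spectrum in $\{|\mu|\leq2ah\}$. Lemma \ref{lem:eig} gives
$\mu_j(h)=e^{i\alpha/2}ah+\mathscr{O}(h^2)$. Hence, for small $h$, any other point $\mu$ of
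the spectrum satisfies $|\mu-\mu_1(h)|\geq2ah-|\mu_1(h)|\geq ah/2$. \qed

\end{document}
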